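\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}

\title{Non-alternating $SU(2)$-simple knots and their double branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A knot is $SU(2)$-simple if all of its traceless $SU(2)$ representations are binary dihedral. We construct infinitely many $SU(2)$-simple knots whose double branched covers are not L-spaces and have irreducible $SU(2)$ representations. Thus an $SU(2)$-simple knot need not be alternating, and its cover need be neither a strong L-space nor $SU(2)$-cyclic. This answers two questions of Zentner and a question of Zhang. The examples include cables and twisted Whitehead doubles of all non-trivial torus knots.

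We also characterise the $SU(2)$-simple cable knots, and we list the $SU(2)$-simple algebraic knots.
\end{abstract}

\section{Introduction}

All knots in this paper lie in $S^3$, and $SU(2)$ is identified with the unit quaternions. We write $\Sigma(K)$ for the double branched cover of a knot $K$, and $S^3_r(K)$ for its $r$-surgery.

A representation of $\pi_1(S^3\setminus K)$ in $SU(2)$ or $SL_2(\cc)$ is \emph{traceless} if it sends meridians to elements of trace zero. An $SU(2)$ representation is \emph{binary dihedral} if it can be conjugated into the subgroup $\{e^{i\theta}\}\cup\{e^{i\theta}j\}$.

\begin{defn}
A knot is \emph{$SU(2)$-simple} if each of its traceless $SU(2)$ representations is binary dihedral. A $3$-manifold is \emph{$SU(2)$-cyclic} if every $SU(2)$ representation of its fundamental group has cyclic image.
\end{defn}

In \cite{KM_excision}, Kronheimer and Mrowka proved that every non-trivial knot has an irreducible traceless $SU(2)$ representation. The irreducible binary dihedral ones had been counted by Klassen \cite[Theorem 10]{Klassen}, who found that they form exactly $(\det K-1)/2$ conjugacy classes. The $SU(2)$-simple knots are therefore the knots with as few traceless representations as their determinant allows. If $\Sigma(K)$ is $SU(2)$-cyclic, then $K$ is $SU(2)$-simple \cite[Section 3]{Zentner}, so two-bridge knots are examples.

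In \cite{Zentner}, Zentner found infinitely many further examples, whose covers are graph manifolds constructed by Motegi \cite{Motegi}. His knots turn out to be alternating. By a theorem of Greene \cite{Greene}, their covers are consequently \emph{strong L-spaces}, that is, manifolds $Y$ having a Heegaard diagram with exactly $|H_1(Y)|$ Floer generators. He asked the following \cite[Question 8.2]{Zentner}.
\begin{enumerate}
\item[(Q1)] If $K$ is $SU(2)$-simple, must $\Sigma(K)$ be a strong L-space?
\item[(Q2)] If $K$ is $SU(2)$-simple, must $K$ be alternating?
\end{enumerate}

In \cite{Cornwell}, Cornwell found $SU(2)$-simple knots with hyperbolic covers, and these too are alternating. In \cite{Zhang}, Zhang proved that the only $SU(2)$-simple Montesinos knots are the two-bridge knots, and he raised a third question.
\begin{enumerate}
\item[(Q3)] If $K$ is $SU(2)$-simple, must $\Sigma(K)$ be $SU(2)$-cyclic?
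\end{enumerate}
Sivek and Zentner \cite[Theorem 1.6]{SZ} proved that the answer to (Q3) is yes for three-bridge knots. Baldwin and Sivek \cite[Remark 2.2]{BS} remark that this need not persist for larger bridge number, though the remark gives no example.

We shall see that the answer to all three questions is no. Our examples are satellite knots, constructed as follows.

Let $C$ be a knot, with tubular neighbourhood $D^2\times S^1$ parametrised by the Seifert framing. Take two interior points of $D^2$, and consider the two parallel copies of $C$ that they sweep out. For an arc $I\subset S^1$, the ball $B=D^2\times I$ meets these copies in a trivial tangle. We label the rational tangles in $B$ by fractions, so that $n\in\zz$ labels the tangle in which the two strands make $n$ right-handed half twists, and $1/0$ labels the tangle in which they turn back without crossing $B$.

\begin{defn}
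Let $a$ be odd and let $b\geq 1$ be coprime to $a$. The \emph{rational double} $D_{a/b}(C)$ is the knot obtained from the two parallel copies of $C$ by inserting the rational tangle $a/b$ into $B$.
\end{defn}

Let $C_{p,q}$ denote the cable of $C$ that runs $p$ times along the longitude and $q$ times along the meridian. Then $D_{a/1}(C)=C_{2,a}$. The knots $D_{(4n\pm1)/2}(C)$ are the two $n$-twisted Whitehead doubles of $C$, and the rational doubles of the unknot are the two-bridge knots.

Whether a rational double is $SU(2)$-simple is decided by a single surgery on $C$.

\begin{thm}\label{criterion}
The knot $D_{a/b}(C)$ is $SU(2)$-simple if and only if $S^3_{a/(2b)}(C)$ is $SU(2)$-cyclic.
\end{thm}

The double branched cover, however, is a surgery with a different slope on a different knot. It is $S^3_{a/b}(C\# C^r)$, where $C^r$ is the reverse of $C$. Taking $C$ to be a torus knot gives our main result.

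\begin{thm}\label{main}
Let $p,q\geq 2$ be coprime, let $b\geq 1$, and let $a=2bpq\pm 1$. Then $K=D_{a/b}(T(p,q))$ is an $SU(2)$-simple knot of determinant $a$, and:
\begin{enumerate}
\item $\Sigma(K)$ is not an L-space, and hence not a strong L-space;
\item $K$ is neither alternating nor quasi-alternating;
\item $\pi_1(\Sigma(K))$ has an irreducible $SU(2)$ representation.
\end{enumerate}
\end{thm}

The theorem applies in particular to the $(2,2pq\pm1)$-cables and the $pq$-twisted Whitehead doubles of $T(p,q)$. The example of least determinant is the $(2,11)$-cable of the right-handed trefoil. It has bridge number four, so the theorem of Sivek and Zentner is sharp. The examples can also be arbitrarily far from alternating:

\begin{cor}\label{far}
For coprime $2\leq p<q$, there is an $SU(2)$-simple knot of bridge number $2p$ which cannot be made smoothly concordant to a quasi-alternating knot by fewer than $(p-1)(q-1)$ crossing changes.
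\end{cor}

In \cite{Nagasato}, Nagasato calls a knot \emph{$SL_2(\cc)$-simple} if all of its traceless $SL_2(\cc)$ representations are metabelian, and he gives infinitely many three-bridge examples. Our proof shows that the knots of Theorem \ref{main} are $SL_2(\cc)$-simple as well.

We will also prove that no other cabling operation produces $SU(2)$-simple knots.

\begin{thm}\label{cables}
Let $C$ be a non-trivial knot, and let $p\geq 2$ be coprime to $q$. Then $C_{p,q}$ is $SU(2)$-simple if and only if $p=2$ and $S^3_{q/2}(C)$ is $SU(2)$-cyclic.
\end{thm}

By an \emph{algebraic knot} we mean the link of an irreducible plane curve singularity.

\begin{cor}\label{algebraic}
The non-trivial $SU(2)$-simple algebraic knots are the torus knots $T(2,2k+1)$, for $k\geq1$, and the $(2,2pq+1)$-cables of $T(p,q)$, for coprime $p,q\geq 2$.
\end{cor}

Since our examples are satellites, we do not decide whether (Q1)--(Q3) fail for hyperbolic knots. Nor do the examples contradict Zhang's conjecture \cite{Zhang} that $SU(2)$-cyclic rational homology spheres are L-spaces.

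\section{Traceless representations of rational doubles}

In this section $K=D_{a/b}(C)$. Let $E$ be the exterior of $C$ and let $G=\pi_1(E)$, with meridian $\mu$ and Seifert longitude $\lambda$. Recall that $\mu$ normally generates $G$ and that $\lambda$ lies in the second commutator subgroup. In particular, an abelian representation of $G$ kills $\lambda$, and its image is generated by the image of $\mu$. A surgery on $C$ is thus $SU(2)$-cyclic exactly when it has no irreducible $SU(2)$ representation.

The following observation lets us ignore signs.

\begin{lemma}\label{sign}
Let $a$ be odd and coprime to $n$, and let $\sigma:G\to SL_2(\cc)$ satisfy $\sigma(\mu^a\lambda^n)=\pm1$. Let $\epsilon:G\to\{\pm1\}$ be the character with $\epsilon(\mu)=-1$. Then one of $\sigma$ and $\epsilon\sigma$ factors through $\pi_1(S^3_{a/n}(C))$.
\end{lemma}
\begin{proof}
We have $\epsilon(\mu^a\lambda^n)=(-1)^a=-1$.
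\end{proof}

Multiplication by $\epsilon$ does not affect whether a representation is abelian, nor whether it takes values in $SU(2)$.

\subsection{The knot group}\label{group_section}

Write $S^1=I\cup I'$, where $I'$ is the closure of the complement of $I$. The closure of $S^3\setminus B$ is
\[W=E\cup (D^2\times I').\]
Let $P$ be the disk $D^2$ with its two marked points removed. Then $W\setminus K$ is obtained by gluing $P\times I'$ to $E$ along the annulus $\partial D^2\times I'$, whose core is $\mu$.

Place the basepoint on $\partial D^2\times\partial I$, so that $\lambda$ runs first along $I$ and then along $I'$. Let $x$ and $y$ be loops around the two punctures of the copy of $P$ containing the basepoint, chosen so that $xy=\mu$. Up to orientation, they are meridians of $K$. By van Kampen's theorem,
\begin{equation}\label{free}
\pi_1(W\setminus K)=\langle G,x,y\mid xy=\mu\rangle=G*\langle x\rangle .
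\end{equation}

The four-punctured sphere $S=\partial B\setminus K$ is the union of $P\times\partial I$ and $\partial D^2\times I$. Let $x'$ and $y'$ be the copies of $x$ and $y$ at the other end of $B$, joined to the basepoint along $I$. Then $\pi_1(S)=\langle x,y,x',y'\mid xy=x'y'\rangle$. Sliding $x'$ through $P\times I'$ shows that
\[x'=\lambda x\lambda^{-1}\quad\text{in }\pi_1(W\setminus K).\]

Dividing $\pi_1(S)$ by the squares of its four generators gives the orbifold group $\zz^2\rtimes\{\pm1\}$. Its subgroup $\zz^2$ is the fundamental group of the torus $T$ that double covers $\partial B$, branched at the four punctures. This subgroup has the basis
\begin{equation}\label{nu}
\mu=xy,\qquad \nu=x'x^{-1}.
\end{equation}

We recall the standard description of rational tangles \cite{Montesinos}. The double branched cover of a rational tangle in $B$ is a solid torus bounded by $T$, and taking its meridian is a bijection from rational tangles to slopes on $T$. The group of the tangle complement is $\pi_1(S)/\langle\!\langle\gamma\rangle\!\rangle$, where $\gamma$ bounds the disk separating the two strands. The curve $\gamma$ lifts to the slope in question.

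In this description, the tangle $a/b$ is the one with slope $\mu^a\nu^b$. Let us check this against the labels in the introduction. The tangle whose strands turn back has slope $\mu$. In the product tangle $x'=x$, so its slope is $\nu$. Inserting $n$ full twists gives the product tangle for the framing $\mu^n\lambda$, so it replaces $x'$ by $\mu^nx'\mu^{-n}$. As $x'$ inverts $\mu$ in the orbifold group, the slope becomes $\mu^{2n}\nu$. Finally, a half twist acts on $T$ by a shear fixing $\mu$, so $n$ half twists give the slope $\mu^n\nu$.

Let $O(K)$ be the quotient of $\pi_1(S^3\setminus K)$ by the squares of all meridians.

\begin{lemma}\label{presentation}
The group $\pi_1(S^3\setminus K)$ is generated by the images of $G$ and $x$, and
\[O(K)=\big\langle\, G,\ x\ \big|\ x^2=(x^{-1}\mu)^2=1,\ \ \mu^a(\lambda x\lambda^{-1}x^{-1})^b=1\,\big\rangle .\]
\end{lemma}
\begin{proof}
By van Kampen's theorem, $\pi_1(S^3\setminus K)$ is the quotient of \eqref{free} by the normal closure of $\gamma$. Every meridian is conjugate to $x^{\pm1}$ or $y^{\pm1}$, and $y=x^{-1}\mu$. Once $x^2$ and $y^2$ are killed, so are the squares of their conjugates $x'$ and $y'$. The element $\gamma$ is then conjugate to $(\mu^a\nu^b)^{\pm1}$, where $\nu=\lambda x\lambda^{-1}x^{-1}$.
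\end{proof}

\subsection{Restricting a representation to the companion}

The next lemma is the reason that the denominator doubles in Theorem \ref{criterion}. Its first alternative, in which a central meridian makes a whole knot group central, is the mechanism behind Motegi's examples \cite{Motegi}.

\begin{lemma}\label{dichotomy}
Let $\rho:\pi_1(S^3\setminus K)\to SL_2(\cc)$ be traceless, and put $X=\rho(x)$, $M=\rho(\mu)$ and $\Lambda=\rho(\lambda)$. Then $XMX^{-1}=M^{-1}$, and one of the following holds:
\begin{enumerate}
\item $\rho(G)\subset\{\pm1\}$;
\item $M\neq\pm1$ and $M^a\Lambda^{2b}=\pm1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y=\rho(y)$. Since $X$ and $Y$ have trace zero, $X^2=Y^2=-1$. Therefore
\[XMX^{-1}=X^2YX^{-1}=Y^{-1}X^{-1}=M^{-1}.\]
If $M=\pm1$, then the first alternative holds, because $\mu$ normally generates $G$.

Otherwise $M$ is a non-scalar $2\times2$ matrix. As $\Lambda$ commutes with it, $\Lambda=c+dM$ for some $c,d\in\cc$. The adjugate is a linear operation on $2\times2$ matrices, and on $SL_2(\cc)$ it is the inverse. Hence
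\[\Lambda^{-1}=c+dM^{-1}=X\Lambda X^{-1},\]
and it follows that $\Lambda X\Lambda^{-1}X^{-1}=\Lambda^2$. Since $\rho$ sends the square of each meridian to $-1$, it induces a homomorphism $O(K)\to PSL_2(\cc)$. The last relation of Lemma \ref{presentation} now reads $M^a\Lambda^{2b}=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Suppose that $S^3_{a/(2b)}(C)$ is $SU(2)$-cyclic, and let $\rho$ be a traceless $SU(2)$ representation for $K$. We go through the two cases of Lemma \ref{dichotomy}.
\begin{enumerate}
\item If $\rho(G)\subset\{\pm1\}$, then by Lemma \ref{presentation} the image of $\rho$ is generated by $X$. This element is conjugate to $j$, so $\rho$ is binary dihedral.

\item If $M\neq\pm1$ and $M^a\Lambda^{2b}=\pm1$, then by Lemma \ref{sign} the restriction $\rho|_G$ factors through $\pi_1(S^3_{a/(2b)}(C))$, possibly after multiplication by $\epsilon$. It is therefore abelian, so $\rho(G)$ is generated by $M$. The image of $\rho$ is then generated by $M$ and $X$. Conjugate so that $M=e^{i\alpha}$. The unit quaternions that conjugate this non-central element to its inverse are those of the form $e^{i\theta}j$, and $X$ is one of them. Again $\rho$ is binary dihedral.
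\end{enumerate}

For the converse, suppose that there is an irreducible $\sigma:G\to SU(2)$ with $\sigma(\mu^a\lambda^{2b})=1$. We first note that $\sigma$ is not binary dihedral. If its image lay in $\{e^{i\theta}\}\cup\{e^{i\theta}j\}$, then the normal generator $\mu$ would map to some $e^{i\theta}j$, which has order four. We would also have $\sigma(\lambda)=1$, since this subgroup is metabelian. Then $\sigma(\mu)^a=1$, which is impossible for odd $a$.

Conjugate $\sigma$ so that $\sigma(\mu)$ and $\sigma(\lambda)$ lie in $\{e^{i\theta}\}$. Both are then inverted by $j$. If we use $\sigma$ on $G$ and send $x$ to $j$, then the three relators of Lemma \ref{presentation} map to $-1$, $-1$ and $\sigma(\mu^a\lambda^{2b})=1$. This gives a homomorphism
\[\pi_1(S^3\setminus K)\to O(K)\to SU(2)/\{\pm1\}.\]
It lifts to an $SU(2)$ representation $\rho$, because $H^2(S^3\setminus K;\zz/2)=0$. We have $\rho(x)=\pm j$, so $\rho$ is traceless. We also have $\rho(g)=\pm\sigma(g)$ for every $g\in G$, so $\rho$ is not binary dihedral.
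\end{proof}

\begin{propn}\label{complex}
If $\pi_1(S^3_{a/(2b)}(C))$ is cyclic, then $D_{a/b}(C)$ is $SL_2(\cc)$-simple.
\end{propn}
\begin{proof}
For a traceless $SL_2(\cc)$ representation $\rho$, Lemmas \ref{dichotomy} and \ref{sign} show that $\rho(G)$ is abelian. The image of $\rho$ is then generated by $M$ and $X$. In this group $\langle M\rangle$ is normal with cyclic quotient.
\end{proof}

\section{Double branched covers}

\subsection{The cover as a surgery}

The following lemma is a well-known instance of the Montesinos trick; see \cite{Montesinos,MW}. We give the proof in order to fix the slope.

\begin{lemma}\label{cover}
We have $\Sigma(D_{a/b}(C))\cong S^3_{a/b}(C\#C^r)$. In particular, $D_{a/b}(C)$ has one component, and its determinant is $|a|$.
\end{lemma}
\begin{proof}
We keep the notation of subsection \ref{group_section}. The homomorphism to $\zz/2$ that defines the cover kills $\mu=xy$, and hence all of $G$. So $E$ lifts to two copies $E_1$ and $E_2$, each oriented as $E$ is. They correspond to the subgroups $G$ and $xGx^{-1}$. The preimage of $D^2\times I'$ is the product of an annulus with $I'$, and it joins a meridional annulus in $\partial E_1$ to one in $\partial E_2$. It identifies $\mu$ with the inverse of the meridian $x\mu x^{-1}$ of $E_2$. The branched cover of $W$ is therefore the exterior of $C\#C^r$, with boundary $T$ and meridian $\mu$.

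The class $\nu=\lambda\cdot(x\lambda x^{-1})^{-1}$ of \eqref{nu} is the product of the longitude of $E_1$ and the reversed longitude of $E_2$, so it is the longitude of $C\#C^r$. The branched cover of $B$ is a solid torus with meridian $\mu^a\nu^b$, and this proves the first assertion.

It follows that the first homology of the cover has odd order $|a|$. The double branched cover of a link with $\ell$ components has mod $2$ first Betti number $\ell-1$, so here $\ell=1$.
\end{proof}

\begin{cor}\label{not_L}
If $C$ is non-trivial, then $\Sigma(D_{a/b}(C))$ is not an L-space.
\end{cor}
\begin{proof}
If a knot has an L-space surgery of non-zero rational slope, then the knot or its mirror has a positive integral L-space surgery \cite{OS_rational}. Krcatovich \cite{Krcatovich} proved that a knot with such a surgery is not a connected sum of two non-trivial knots. Now apply Lemma \ref{cover}.
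\end{proof}

\subsection{Representations of torus knots and cables}\label{torus_section}

We need a supply of irreducible representations, both here and in the next section. The construction is the usual one for torus knots \cite{Klassen}.

For $g\in SU(2)$, define $\delta(g)\in[0,\pi/2]$ by $|\re g|=\sin\delta(g)$. Thus $\delta(g)=0$ if and only if $g$ is traceless, and $\delta(\pm e^{i\theta})=|\theta-\pi/2|$ for $0\leq\theta\leq\pi$.

\begin{lemma}\label{angles}
Let $g_1,g_2\in SU(2)$ and $t\in\rr$ satisfy $|t|<\cos(\delta(g_1)+\delta(g_2))$. Then $g_2$ has a conjugate $g_2'$ that does not commute with $g_1$ and satisfies $\re(g_1(g_2')^{-1})=t$.
\end{lemma}
\begin{proof}
The hypothesis implies that neither element is central. If $\phi$ is the angle between the imaginary parts of $g_1$ and $g_2'$, then
\[\re(g_1(g_2')^{-1})=\pm\sin\delta(g_1)\sin\delta(g_2)+\cos\delta(g_1)\cos\delta(g_2)\cos\phi,\]
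where the sign does not depend on $\phi$. Any $\phi\in(0,\pi)$ can be arranged, and for such $\phi$ the elements do not commute. As $\phi$ runs over this interval, the right side takes every value $t$ with $|t|<\cos(\delta(g_1)+\delta(g_2))$.
\end{proof}

Let $C$ be any knot, with group $G$, and let $p\geq2$ be coprime to $q$. Fix integers $u,v$ with $pv-qu=1$, and put
\[h=\mu^q\lambda^p,\qquad s=\mu^v\lambda^u.\]
Place $C_{p,q}$ on $\partial E$. Its exterior is the union of $E$ and a solid torus along an annulus with core $h$. Writing $z$ for the core of the solid torus, we get
\begin{equation}\label{cable_group}
\pi_1(S^3\setminus C_{p,q})=\langle G,z\mid z^p=h\rangle .
\end{equation}
The curve $s$ crosses $C_{p,q}$ once, and its push-off into the solid torus represents $z^u$. So the meridian $m$ and the longitude $l$ of $C_{p,q}$ satisfy
\[m=sz^{-u},\qquad m^{pq}l=h.\]
When $C$ is the unknot, \eqref{cable_group} is the group of $T(p,q)$. In general, abelianising $G$ gives a surjection from \eqref{cable_group} to the group of $T(p,q)$ which preserves $m$ and $l$.

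\begin{lemma}\label{torus_reps}
Suppose that $|q|\geq2$. Let $c,d$ be integers with $0<c<p$ and $0<d<|q|$, and put
\[\delta_1=\Big|\frac{\pi}{2}-\frac{\pi c}{p}\Big|,\qquad \delta_2=\Big|\frac{\pi}{2}-\frac{\pi d}{|q|}\Big|.\]
If $|t|<\cos(\delta_1+\delta_2)$, then \eqref{cable_group} has an $SU(2)$ representation $\rho$ such that $\rho(z^u)$ and $\rho(s)$ do not commute, and
\[\re\rho(m)=t,\qquad\rho(h)=\pm1,\qquad\delta(\rho(z^u))=\delta_1,\qquad\delta(\rho(s))=\delta_2.\]
\end{lemma}
\begin{proof}
Since $u$ is coprime to $p$, there is a $k$ with $uk\equiv c\pmod p$. Then $Z=e^{i\pi k/p}$ satisfies $Z^p=\pm1$ and $\delta(Z^u)=\delta_1$. In the same way, there is an $A$ with $A^q=\pm1$ and $\delta(A^v)=\delta_2$. One of $p$ and $q$ is odd, so by changing the sign of $Z$ or of $A$ we may arrange that $Z^p=A^q$.

Let $\rho|_G$ be the abelian representation with $\rho(\mu)=A$, so that $\rho(h)=A^q$ and $\rho(s)=A^v$. As $Z^p$ is central, we may take $\rho(z)$ to be any conjugate of $Z$. Lemma \ref{angles}, applied to $A^v$ and $Z^u$, provides a suitable one.
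\end{proof}

The next lemma is a special case of the results of \cite{SZ} on Seifert fibred spaces, but it is quick to prove directly.

\begin{lemma}\label{torus_surgery}
Let $p,q\geq2$ be coprime, and let $a$ be odd and coprime to $n\geq1$. If $|a-npq|=1$, then $S^3_{a/n}(T(p,q))$ is a lens space. Otherwise, its fundamental group has an irreducible $SU(2)$ representation.
\end{lemma}
\begin{proof}
The first statement is due to Moser \cite{Moser}. For the second, put $N=a-npq$. Let $\alpha=\pi/2$ if $N$ is even, and let $\alpha=\pi(|N|-1)/(2|N|)$ if $N$ is odd. Since $|N|\neq1$, we have $\pi/3\leq\alpha\leq\pi/2$ and $N\alpha\in\pi\zz$.

Apply Lemma \ref{torus_reps} to the unknot, with $c=\lfloor p/2\rfloor$ and $d=\lfloor q/2\rfloor$. Here $\delta_1$ is $0$ for even $p$ and $\pi/(2p)$ for odd $p$, and similarly for $\delta_2$. Thus
\[\delta_1+\delta_2\leq\frac{\pi}{6}+\frac{\pi}{10}<\frac{\pi}{3},\]
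and we may take $t=\cos\alpha$. The resulting irreducible representation has
\[\rho(m^al^n)=\rho(m)^N\rho(h)^n=\pm1.\]
Lemma \ref{sign} finishes the proof.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C=T(p,q)$. Since $|a-2bpq|=1$, the manifold $S^3_{a/(2b)}(C)$ is a lens space. So $K$ is $SU(2)$-simple by Theorem \ref{criterion}, and it is $SL_2(\cc)$-simple by Proposition \ref{complex}. Its determinant is $a$ by Lemma \ref{cover}.

The first of the three claims is Corollary \ref{not_L}, together with the fact that a strong L-space is an L-space. The second follows from the first, since alternating knots are quasi-alternating and the double branched covers of quasi-alternating knots are L-spaces \cite[Lemma 3.2 and Proposition 3.3]{OS_double}.

For the third, abelianising the group of the second summand gives a surjection from the group of $C\#C^r$ to that of $C$, which preserves the meridian and the longitude. By Lemma \ref{cover}, it induces a surjection
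\[\pi_1(\Sigma(K))\to\pi_1(S^3_{a/b}(C)).\]
Now $|a-bpq|=bpq\pm1\geq5$, so the target has an irreducible $SU(2)$ representation by Lemma \ref{torus_surgery}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{far}]
Let $C=T(p,q)$ and $K=C_{2,2pq+1}$. This knot is $SU(2)$-simple by Theorem \ref{main}, and its bridge number is $2p$ by Schubert's formulas for torus knots and cables \cite{Schubert}.

Following Abe \cite{Abe}, we compare the concordance invariant $\tau$ with the signature $\operatorname{sign}$. The knot $K$ is algebraic, and hence the closure of a positive braid. So $\tau(K)$ equals the genus \cite{Livingston}, which is
\[g(K)=2g(C)+pq=(p-1)(q-1)+pq.\]
As the winding number is even, the satellite formula \cite{Litherland} gives $\operatorname{sign}(K)=\operatorname{sign}(T(2,2pq+1))=-2pq$. Therefore
\[\tau(K)+\tfrac12\operatorname{sign}(K)=(p-1)(q-1).\]
The concordance invariant $\tau+\frac12\operatorname{sign}$ vanishes on quasi-alternating knots \cite{MO}. Changing a positive crossing to a negative one lowers $\tau$ by $0$ or $1$ and raises $\frac12\operatorname{sign}$ by $0$ or $1$. So each crossing change alters the sum by at most $1$.
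\end{proof}

\begin{rmk}
The covers in Theorem \ref{main} are irreducible graph manifolds. For such manifolds, failing to be an L-space is equivalent to having a co-orientable taut foliation, and to having a left-orderable fundamental group \cite{HRRW}. The cover of an $SU(2)$-simple knot can therefore have both properties.
\end{rmk}

\begin{rmk}
The companion need not be a torus knot. Dunfield observed that $37/2$-surgery on the $(-2,3,7)$ pretzel knot is $SU(2)$-cyclic; see \cite{KM_surgery}. By Theorem \ref{criterion}, the $(2,37)$-cable of this hyperbolic knot is $SU(2)$-simple, and by Corollary \ref{not_L} its cover is not an L-space.
\end{rmk}

\section{Cables and algebraic knots}

To handle cables with more than two strands, we use a theorem of Zentner on the boundary values of representations. For a knot $C$ with group $G$, let $\Gamma(C)$ be the set of points $(\alpha,\beta)$ in the annulus $[0,\pi]\times\rr/2\pi\zz$ for which some $\sigma:G\to SU(2)$ has $\sigma(\mu)=e^{i\alpha}$ and $\sigma(\lambda)=e^{i\beta}$.

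\begin{thm}[{\cite[Theorem 7.1]{Zentner_SL2}}]\label{essential}
If $C$ is non-trivial, then $\Gamma(C)$ contains a closed curve that is homologically non-trivial in the annulus.
\end{thm}

In particular, $\Gamma(C)$ meets every path joining the two boundary circles.

\begin{propn}\label{big_p}
Let $p\geq3$ be coprime to $q$. If $|q|\geq3$, or if $C$ is non-trivial, then $C_{p,q}$ is not $SU(2)$-simple.
\end{propn}
\begin{proof}
We use the notation of subsection \ref{torus_section}, and we consider two cases.
\begin{enumerate}
\item Suppose that $|q|\geq3$. Apply Lemma \ref{torus_reps} with $c=\lfloor(p-1)/2\rfloor$ and $d=\lfloor(|q|-1)/2\rfloor$. Now $\delta_1$ is $\pi/p$ for even $p$ and $\pi/(2p)$ for odd $p$, and similarly for $\delta_2$. At most one of $p$ and $q$ is even, so
\[\delta_1+\delta_2\leq\frac\pi4+\frac\pi6<\frac\pi2,\]
and we may take $t=0$. This gives a traceless representation whose image contains two non-commuting elements, $\rho(z^u)$ and $\rho(s)$, neither of which is traceless. In $\{e^{i\theta}\}\cup\{e^{i\theta}j\}$, any two elements of non-zero trace commute. So $\rho$ is not binary dihedral.

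\item Suppose that $|q|\in\{1,2\}$ and that $C$ is non-trivial. The elements $h$ and $s$ are a basis of $\pi_1(\partial E)$, and
\[\mu=s^ph^{-u},\qquad\lambda=s^{-q}h^v.\]
For $\alpha\in[0,\pi]$, consider the representation of $\pi_1(\partial E)$ given by
\[h\mapsto1,\qquad s\mapsto e^{-i\theta},\qquad\text{where }\theta=\frac{2\pi-\alpha}{p}\in\Big[\frac{\pi}{p},\frac{2\pi}{p}\Big].\]
It sends $\mu$ to $e^{i\alpha}$ and $\lambda$ to $e^{iq\theta}$. These representations form a path across the annulus, so by Theorem \ref{essential} one of them extends to some $\sigma:G\to SU(2)$.

We claim that $\sigma$ is irreducible. Otherwise $\sigma(\lambda)=1$, so $\sigma(\mu)^q=\sigma(h)=1$. Since $|q|\leq2$, this forces $\sigma(\mu)=\pm1$, and then $\sigma(s)=\pm1$. But $0<\theta<\pi$, because $p\geq3$, so this is a contradiction. In particular $\sigma(\mu)\neq\pm1$, so $\pi/p<\theta<2\pi/p$. As $2\pi/p\leq\pi-\pi/p$, we obtain
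\[\delta(\sigma(s))<\frac\pi2-\frac\pi p.\]

Some multiple of $2\pi/p$ lies within $\pi/p$ of $\pi/2$. Since $u$ is coprime to $p$, there is thus a $Z\in SU(2)$ with $Z^p=1$ and $\delta(Z^u)\leq\pi/p$. By Lemma \ref{angles}, we may conjugate $Z$ so that $Z^u$ does not commute with $\sigma(s)$ and $\re(\sigma(s)Z^{-u})=0$.

For $\phi\in\rr$, extend $\sigma$ to a representation $\rho_\phi$ of \eqref{cable_group} by setting
\[\rho_\phi(z)=e^{i\phi}Ze^{-i\phi}.\]
Each $\rho_\phi$ is traceless, because $e^{i\phi}$ commutes with $\sigma(s)$. Since $Z$ is not in the circle containing $\sigma(s)$, the element $\rho_\phi(z)$ takes infinitely many values. Different values give non-conjugate representations, because the centraliser of $\sigma(G)$ is $\{\pm1\}$. A knot has only finitely many conjugacy classes of irreducible binary dihedral representations \cite[Theorem 10]{Klassen}, so some $\rho_\phi$ is not binary dihedral.\qedhere
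\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{cables}]
The case $p=2$ is Theorem \ref{criterion} with $a/b=q/1$, and the case $p\geq3$ is Proposition \ref{big_p}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{algebraic}]
The non-trivial algebraic knots are the knots $K_n$, $n\geq1$, obtained as follows \cite{EN}. One starts with the unknot $K_0$ and lets $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, where $p_i\geq2$ is coprime to $q_i$, and
\[q_1>p_1,\qquad q_{i+1}>p_{i+1}p_iq_i.\]
The knots in the statement are of this form, and they are $SU(2)$-simple by Theorems \ref{criterion} and \ref{main}.

Conversely, suppose that $K_n$ is $SU(2)$-simple. Then $p_n=2$ by Proposition \ref{big_p}, which settles the case $n=1$. Let $n\geq2$, and write $a=q_n$ and $(p,q)=(p_{n-1},q_{n-1})$. By Theorem \ref{criterion}, the manifold $Y=S^3_{a/2}(K_{n-1})$ is $SU(2)$-cyclic. The surjection described after \eqref{cable_group} induces a surjection from $\pi_1(Y)$ to $\pi_1(S^3_{a/2}(T(p,q)))$. So $|a-2pq|=1$ by Lemma \ref{torus_surgery}, and since $a>2pq$ we get $a=2pq+1$. This settles the case $n=2$.

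It remains to exclude $n\geq3$. Since $a=2pq+1$, Gordon's formula for surgery on cables \cite[Corollary 7.3]{Gordon} gives
\[Y\cong S^3_{a/(2p^2)}(K_{n-2}).\]
Applying the same surjection and Lemma \ref{torus_surgery} to $K_{n-2}$, we find that $a=2p^2p_{n-2}q_{n-2}\pm1$. But $q>p\,p_{n-2}q_{n-2}$, so
\[a=2pq+1>2p^2p_{n-2}q_{n-2}+1,\]
a contradiction.
\end{proof}

\end{document}
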